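\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\Delta t}
\newcommand{\dx}{\Delta x}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\te}{t_{\mathrm{end}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Asymptotic--preserving and energy stable low-rank approximation\\
without a CFL condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

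\begin{abstract}
Low-rank methods reduce the cost of each time step in radiative transfer, but
the number of steps is often dictated by stability. The asymptotic--preserving
low-rank scheme of Einkemmer, Hu and Kusch dissipates energy under a CFL
condition. In this work we remove that condition. One implicit viscosity term,
which vanishes whenever the CFL condition holds, makes the scheme energy stable
for all step sizes, Knudsen numbers, ranks and nonnegative cross sections, in
up to three space dimensions. Advection remains explicit, and the only large
linear systems are scalar elliptic problems. We then construct schemes of every
temporal order with the same stability and the same kind of linear systems. For
smooth positive cross sections and smooth data they attain their order, up to
the rank truncation error, uniformly in the Knudsen number and in the mesh. On
a graded time grid the data need not be well prepared.
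\end{abstract}

\section{Introduction}
Radiative transfer models particles that stream through a medium and scatter
off it. The unknown depends on time, position and direction, which makes fine
grids expensive. The problem is also stiff: for a small Knudsen number $\eps$,
collisions dominate and the solution follows a diffusion equation. Schemes that
stay consistent in this limit without resolving $\eps$ are called
asymptotic--preserving (AP) \cite{Jin}. A standard example is the micro-macro
scheme of Lemou and Mieussens \cite{LM}, whose uniform stability was proved in
\cite{LiuM}.

Dynamical low-rank approximation (DLRA) \cite{KL} lowers the cost by evolving a
factorization of rank $r$. It was combined with the micro-macro decomposition
in \cite{EHW}. Einkemmer, Hu and Kusch \cite{EHK} advanced the factors with the
basis update \& Galerkin (BUG) integrator \cite{CL}. Their main theorem states
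that, in slab geometry and for a cross section $\sigma\ge\sigma_0>0$, the fully
discrete low-rank scheme is energy stable if
\begin{equation}\label{eq:oldCFL}
\dt\le C(\eps\dx+\sigma_0\dx^2).
\end{equation}
Extensions to thermal radiative transfer and to two dimensions are given in
\cite{PFK,PK}.

Recent work relaxes \eqref{eq:oldCFL} in special situations. Li, Jiang, Zhang
and Xiong \cite{LJZX1} use the Schur complement technique of \cite{PL} and
obtain unconditional stability in the diffusive regime, namely for
$2d\eps\le\sigma_0\dx$ in dimension $d$. Outside this regime their theorem
restricts the step size. For a semi-Lagrangian low-rank scheme, the same authors
prove unconditional stability in one dimension with constant coefficients
\cite{LJZX2}; see \cite{ZZX} for related full-rank schemes. Step size
restrictions can also be avoided by solving the coupled equations for the
factors implicitly or exactly \cite{DEL,CCE}, or by treating the full problem
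implicitly \cite{GOED}. One then has to solve systems that couple space and
angle.

In this work, we prove energy stability with no restriction on the step size,
the regime or the cross section, and with no such coupled systems. The results
are the following.
\begin{itemize}
\item \textit{Unconditional stability of the BUG scheme}: With one additional
viscosity term, the scheme is energy stable for every $\dt>0$, $\eps>0$ and
$\sigma\ge0$ (Theorem~\ref{th:DLRA}). Under the step size restriction of
\cite{EHK} the term vanishes, so their theorem is a special case. In slab
geometry the additional work consists of $r$ cyclic tridiagonal solves per step.
\item \textit{An AP estimate for every rank}: If the flux is kept in the
approximation space, the distance to the diffusion limit is $O(\eps+\dt)$, with
no relation between $\eps$, $\dt$ and $\dx$ (Theorem~\ref{th:AP}).
\item \textit{Unconditional stability at every order}: For each $p$ we construct
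an AP low-rank scheme of order $p$ that never increases the energy. One step
takes $O(r+1)$ scalar elliptic solves, and the error constant is independent of
$\eps$ and of the spatial and angular resolution (Theorem~\ref{th:high}).
\end{itemize}
Stabilization by an implicit Laplacian goes back to Douglas and Dupont
\cite{DD}, and an implicit Lax--Wendroff term is used for this purpose in
\cite{Stiller}. Our energy estimate follows the pattern of \cite{LiuM,EHK}. The
high-order construction rests on a filter, built from Landweber's iteration
\cite{Lan}, after which an implicit transport step can be evaluated
\emph{exactly} at bounded rank. Filters involving the adjoint operator were
used to stabilize explicit Runge--Kutta methods in \cite{SS}.

Section~\ref{sec:back} fixes the notation. Section~\ref{sec:full} treats the
stabilized full scheme and Section~\ref{sec:DLRA} its low-rank version.
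Section~\ref{sec:high} is devoted to schemes of arbitrary order.

\section{Background}\label{sec:back}
\subsection{Recap: Radiative transfer}
On a periodic box in $\R^d$, $d\le3$, we consider
\[
\partial_tf+\frac1\eps\,\Omega\cdot\nabla_xf=\frac{\sigma(x)}{\eps^2}(\rho-f),
\qquad \sigma(x)\ge\sigma_0\ge0 .
\]
Here $\Omega$ is the projection of the direction of flight onto $\R^d$, and
$\rho$ is the angular average of $f$. We write $f=\rho+\eps g$ and discretize as
follows.

In angle, take nodes $\Omega_q\in\R^d$ of Euclidean length at most one and
weights $w_q>0$ with sum one, $q=1,\dots,N_q$. Let $\omega=(\sqrt{w_q})_q$, and
let $T\in\R^{N\times N_q}$ satisfy $TT^\top=I$ and $T\omega=0$. With
$M_\alpha=\operatorname{diag}(\Omega_{q\alpha})$, $\alpha=1,\dots,d$, set
\[
A_\alpha^\pm=\tfrac12T(M_\alpha\pm|M_\alpha|)T^\top,\qquad
a_\alpha=TM_\alpha\omega .
\]
We assume $a_\alpha^\top a_{\alpha'}=\delta_{\alpha\alpha'}/3$, which gives the
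correct diffusion coefficient. For $d=1$, Gauss--Legendre nodes and Legendre
polynomials yield the modal discretization of \cite{EHK}. The case $N=N_q-1$
covers discrete ordinates. We will need the constants
\[
\mu_*=\max_q\sum_\alpha|\Omega_{q\alpha}|\le\sqrt d,\qquad
\beta=\mu_*+\sum_{q,\alpha}w_q|\Omega_{q\alpha}|\le2\mu_* .
\]

In space, take a uniform periodic grid with $N_x$ points and spacing $\dx$. Then
$\rho\in\R^{N_x}$, $g\in\R^{N_x\times N}$, and $\sigma$ is a diagonal matrix. The
forward and backward difference quotients satisfy
$(D_\alpha^+)^\top=-D_\alpha^-$. We use
$\ip gy=\dx^d\operatorname{tr}(g^\top y)$ with norm $\|\cdot\|$, and we put
$\Lambda=-\sum_\alpha D_\alpha^-D_\alpha^+$ and $\|\nabla g\|=\|\Lambda^{1/2}g\|$.
Define
\[
\cL g=\sum_\alpha\big(D_\alpha^-gA_\alpha^++D_\alpha^+gA_\alpha^-\big),\qquad
\cG\rho=\sum_\alpha D_\alpha^+\rho\,a_\alpha^\top,\qquad
\cG^*g=-\sum_\alpha D_\alpha^-g\,a_\alpha .
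\]
These operators commute with $D_\alpha^\pm$ and with functions of $\Lambda$. The
semi-discrete micro-macro system is
\begin{equation}\label{eq:semi}
\dot\rho=\cG^*g,\qquad \eps^2\dot g+\eps\cL g+\cG\rho+\sigma g=0 .
\end{equation}
For $d=1$, placing row $j$ of $g$ and $\sigma$ at $x_{j+1/2}$ gives the staggered
grid of \cite{EHK}. For $\sigma_0>0$ the diffusion limit is
\[
\dot\rho=-\cD\rho,\qquad
\cD=\cG^*\sigma^{-1}\cG=-\tfrac13\sum_\alpha D_\alpha^-\sigma^{-1}D_\alpha^+ .
\]
The energy of $u=(\rho,g)$ is $\|u\|_e^2=\|\rho\|^2+\eps^2\|g\|^2$. We denote the
associated inner product by $(\cdot,\cdot)_e$ and write $e^n=\|u^n\|_e^2$.

\subsection{Recap: Dynamical low-rank approximation}
DLRA stores $g=XSV^\top$, where $X\in\R^{N_x\times r}$ and $V\in\R^{N\times r}$
have orthonormal columns and $S\in\R^{r\times r}$. The BUG integrator \cite{CL}
computes new bases in a $K$-step and an $L$-step. It then projects the old
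solution onto these bases and advances $S$ by a Galerkin method. An alternative
is to evaluate a full time step in factored form and to truncate the singular
value decomposition of the result \cite{KV}.

An operator that acts on the spatial index alone does not increase the rank,
and $\cL$ multiplies it by at most $2d$. The resolvent of $\cL$ admits no such
bound. We therefore treat $\cL$ explicitly throughout.

\section{Unconditionally stable micro-macro discretization}\label{sec:full}
For a viscosity $\nu\ge0$ let
\[
B=\eps^2I+\dt(\sigma+\nu\Lambda),\qquad
F(\rho,g)=\eps^2g-\dt(\eps\cL g+\cG\rho).
\]
The matrix $B\in\R^{N_x\times N_x}$ is symmetric positive definite and acts on
space only. The full scheme is
\begin{equation}\label{eq:full}
Bg^{n+1}=F(\rho^n,g^n),\qquad \rho^{n+1}=\rho^n+\dt\,\cG^*g^{n+1}.
\end{equation}
For $\nu=0$ and $d=1$ this is the full scheme of \cite{EHK}.

\begin{theorem}[Energy stability]\label{th:full}
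Let $\theta\in[0,1]$ and suppose that
\begin{equation}\label{eq:cond}
\beta\dt\le\eps\dx+\frac{\theta\sigma_0\dx^2}{2\mu_*}+2\nu .
\end{equation}
Then \eqref{eq:full} satisfies
$e^{n+1}+2(1-\theta)\sigma_0\dt\|g^{n+1}\|^2\le e^n$. In particular, the scheme
is energy stable for every $\dt>0$ if $\nu\ge\nu_*$, where
\begin{equation}\label{eq:nustar}
\nu_*=\frac12\max\Big\{0,\ \beta\dt-\eps\dx-\frac{\sigma_0\dx^2}{2\mu_*}\Big\}
\le\frac{\beta\dt}2 .
\end{equation}
\end{theorem}

We prepare the proof with two lemmas. Let $h_q$ be the columns of $gT$, and put
\[
\cQ(g)=\sum_{q,\alpha}|\Omega_{q\alpha}|\,\|D_\alpha^+h_q\|^2 .
\]

\begin{lemma}[Positivity and boundedness]\label{le:adv}
For every $g$,
\[
2\ip{\cL g}g=\dx\,\cQ(g),\qquad
\|\cL^*g\|^2+\|\cG^*g\|^2\le\beta\cQ(g),\qquad
\cQ(g)\le\min\Big\{\|\nabla g\|^2,\frac{4\mu_*}{\dx^2}\|g\|^2\Big\}.
\]
Moreover, $\|\cL g\|$, $\|\cL^*g\|$ and $\|\cG^*g\|$ are at most $\|\nabla g\|$,
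and $\|\cG\rho\|\le\|\nabla\rho\|$.
\end{lemma}
\begin{proof}
Multiplication by $T$ from the right is an isometry, and multiplication by
$T^\top$ from the right is a contraction. We have $\cL g=HT^\top$, where column
$q$ of $H$ is $\sum_\alpha\Omega_{q\alpha}D_\alpha^{\mp}h_q$, with the backward
difference if $\Omega_{q\alpha}>0$ and the forward difference otherwise. The
first identity follows from
\[
\ip{D_\alpha^-h}h=-\ip{D_\alpha^+h}h=\tfrac{\dx}2\|D_\alpha^+h\|^2 .
\]
The adjoint $\cL^*$ has the same form with $D_\alpha^\mp$ replaced by
$-D_\alpha^\pm$. Also
$\cG^*g=-\sum_{q,\alpha}\sqrt{w_q}\,\Omega_{q\alpha}D_\alpha^-h_q$. With
$c_q=\sum_\alpha|\Omega_{q\alpha}|\,\|D_\alpha^+h_q\|$ we obtain
\[
\|\cL g\|^2\le\sum_qc_q^2,\qquad \|\cL^*g\|^2\le\sum_qc_q^2,\qquad
\|\cG^*g\|\le\sum_q\sqrt{w_q}\,c_q .
\]
The Cauchy--Schwarz inequality gives $\sum_qc_q^2\le\mu_*\cQ$,
$\sum_qc_q^2\le\|\nabla g\|^2$ and
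$(\sum_q\sqrt{w_q}c_q)^2\le\min\{(\beta-\mu_*)\cQ,\sum_qc_q^2\}$. The bounds on
$\cQ$ follow from $|\Omega_{q\alpha}|\le1$ and $\|D_\alpha^+h\|\le2\|h\|/\dx$.
Finally, $\|\cG\rho\|^2=\|\nabla\rho\|^2/3$.
\end{proof}

The next lemma uses the microscopic equation for a single test function only.
This is what allows us to apply it to low-rank schemes.

\begin{lemma}[One-step estimate]\label{le:step}
Assume \eqref{eq:cond}. Let $u=(\rho,g)$, $u'=(\rho',g')$ and $b\in\R^{N_x\times N}$
satisfy
\[
\ip{Bg'-F(\rho,g)}{g'}=\dt\ip b{g'},\qquad \rho'=\rho+\dt\,\cG^*g' .
\]
Then $\|u'\|_e^2+2(1-\theta)\sigma_0\dt\|g'\|^2\le\|u\|_e^2+2\dt\ip b{g'}$.
\end{lemma}
\begin{proof}
With $v=\eps g'-\dt\cL^*g'$, the first equation reads
\begin{equation}\label{eq:tested}
\eps^2\|g'\|^2+\dt\big(\ip{\sigma g'}{g'}+\nu\|\nabla g'\|^2\big)
+\dt\ip{\cG\rho}{g'}=\ip{\eps g}v+\dt\ip b{g'} .
\end{equation}
The second equation and Lemma~\ref{le:adv} give
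\begin{align*}
2\dt\ip{\cG\rho}{g'}&=\|\rho'\|^2-\|\rho\|^2-\dt^2\|\cG^*g'\|^2,\\
2\ip{\eps g}v&\le\eps^2\|g\|^2+\|v\|^2
=\eps^2\|g\|^2+\eps^2\|g'\|^2-\eps\dt\dx\,\cQ(g')+\dt^2\|\cL^*g'\|^2 .
\end{align*}
Inserting both into twice \eqref{eq:tested} yields
\[
\|u'\|_e^2-\|u\|_e^2+2\dt\big(\sigma_0\|g'\|^2+\nu\|\nabla g'\|^2\big)
\le\dt(\beta\dt-\eps\dx)\cQ(g')+2\dt\ip b{g'} .
\]
By \eqref{eq:cond} and the two bounds on $\cQ$,
$(\beta\dt-\eps\dx)\cQ(g')\le2\theta\sigma_0\|g'\|^2+2\nu\|\nabla g'\|^2$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{th:full})]
Apply Lemma~\ref{le:step} with $b=0$. For the last assertion take $\theta=1$.
\end{proof}

\begin{remark}[Relation to the CFL condition]\label{re:CFL}
The explicit form of \eqref{eq:oldCFL} in \cite{EHK}, evaluated at the largest
node, implies $2\mu_*\dt\le\eps\dx+\sigma_0\dx^2/(2\mu_*)$. Since
$\beta\le2\mu_*$, we have $\nu_*=0$ for all these step sizes.

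Conversely, \eqref{eq:cond} is necessary up to a constant factor. Let $d=1$,
$N_x$ even, $\sigma\equiv\sigma_0$, $g^0=0$ and $\rho_j^0=(-1)^j$. Then
\[
\rho^1=\Big(1-\frac{4\dt^2/3}{\eps^2\dx^2+\dt(\sigma_0\dx^2+4\nu)}\Big)\rho^0,
\]
so $e^1\le e^0$ forces
$\dt\le\sqrt{3/2}\,\eps\dx+\frac32\sigma_0\dx^2+6\nu$. Thus the unmodified scheme
does need a CFL condition, and far beyond it the viscosity must be of order
$\dt$.
\end{remark}

\section{Dynamical low-rank approximation without a CFL condition}\label{sec:DLRA}
\subsection{BUG integrator steps}
Given $\rho^n$ and $g^n=X^nS^nV^{n,\top}$, one step is defined as follows.

\smallskip\noindent
\textbf{$K$-step}: Solve $BK=F(\rho^n,g^n)V^n$. Let $X^{n+1}$ have $r$
orthonormal columns whose span contains the range of $K$.

\smallskip\noindent
\textbf{$L$-step}: Solve $L\,(X^{n,\top}BX^n)=F(\rho^n,g^n)^\top X^n$, and
obtain $V^{n+1}$ from $L$ in the same way.

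\smallskip\noindent
\textbf{$S$-step}: Let $\tilde g^n$ be the orthogonal projection of $g^n$ onto
$\cV^{n+1}=\{X^{n+1}SV^{n+1,\top}:S\in\R^{r\times r}\}$. Solve the $r\times r$
system
\begin{equation}\label{eq:Sstep}
(X^{n+1,\top}BX^{n+1})\,S^{n+1}=X^{n+1,\top}F(\rho^n,\tilde g^n)V^{n+1}.
\end{equation}
Set $g^{n+1}=X^{n+1}S^{n+1}V^{n+1,\top}$ and
$\rho^{n+1}=\rho^n+\dt\,\cG^*g^{n+1}$.

\smallskip
For $\nu=0$ and $d=1$ this is the fully discrete low-rank scheme of \cite{EHK}.
The only additional large systems are the $r$ scalar problems of the $K$-step.
They share the matrix $B$, which is cyclic tridiagonal if $d=1$.

The $S$-step is the Galerkin condition
\begin{equation}\label{eq:Gal}
g^{n+1}\in\cV^{n+1},\qquad
\ip{Bg^{n+1}-F(\rho^n,\tilde g^n)}\phi=0\quad\text{for all }\phi\in\cV^{n+1}.
\end{equation}
We also consider a \emph{flux-preserving} variant, in the spirit of
\cite{PM,PFK}. Let $\Pi=3\sum_\alpha a_\alpha a_\alpha^\top$ and $r\le N-d$, and
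store
\[
g^n=g^n\Pi+X^nS^nV^{n,\top},\qquad \Pi V^n=0 .
\]
Compute $V^{n+1}$ from $(I-\Pi)L$, with columns in the kernel of $\Pi$. Then
impose \eqref{eq:Gal}, and define $\tilde g^n$, with $\cV^{n+1}$ enlarged by
$\{y:y=y\Pi\}$. The Galerkin system splits into \eqref{eq:Sstep} and the $d$
scalar problems $Bg^{n+1}a_\alpha=F(\rho^n,\tilde g^n)a_\alpha$.

\begin{theorem}[Energy stability, DLRA]\label{th:DLRA}
Let $\dt>0$, $\eps>0$, $\sigma\ge0$ and the rank be arbitrary, and let
$\nu\ge\nu_*$. Then the BUG scheme and its flux-preserving variant satisfy
$e^{n+1}\le e^n$. Under \eqref{eq:cond} they satisfy the full estimate of
Theorem~\ref{th:full}. The same is true for \eqref{eq:Gal} with any subspace
$\cV^{n+1}$.
\end{theorem}
\begin{proof}
Take $\phi=g^{n+1}$ in \eqref{eq:Gal} and apply Lemma~\ref{le:step} with
$u=(\rho^n,\tilde g^n)$ and $b=0$. Since $\tilde g^n$ is an orthogonal
projection of $g^n$, we have $\|u\|_e^2\le e^n$.
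\end{proof}

\subsection{AP-property}
The viscosity enters the microscopic equation at order $\dt$, with no negative
power of $\eps$. It therefore does not spoil uniform accuracy.

\begin{theorem}\label{th:AP}
Let $\sigma_0>0$ and $\eps\le1$. Let $\nu\le\beta\dt/2$ satisfy \eqref{eq:cond}
with $\theta=1/2$; the choice $\nu=\beta\dt/2$ is always admissible. The
following bounds hold for $t_n=n\dt\le\te$, with maxima taken over $[0,\te]$ and
with $C$ depending only on $\sigma_0$ and $\te$.
\begin{enumerate}
\item[(a)] Let $\dot\pi=-\cD\pi$, $\pi(0)=\rho^0$ and $y=-\sigma^{-1}\cG\pi$. For
every rank, the flux-preserving scheme satisfies
\[
\|\rho^n-\pi(t_n)\|\le\eps\|g^0-y(0)\|+C(\eps+\dt)
\max\big(\|\dot y\|+\|\ddot y\|+\|\nabla y\|+\|\nabla\dot y\|+\|\Lambda y\|\big).
\]
\item[(b)] Let $u(t)=(\rho,g)(t)$ solve \eqref{eq:semi} with $u(0)=u^0$. The full
scheme \eqref{eq:full} satisfies
\[
\|u^n-u(t_n)\|_e\le C\dt\max\big(\eps^2\|\ddot g\|+\|\nabla\dot g\|+\|\Lambda g\|\big).
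\]
\end{enumerate}
\end{theorem}
\begin{proof}
In case (b), write $(\pi,y)=u(t)$ and let $\cV^n$ be the whole space. In both
cases $\dot\pi=\cG^*y$, and $y(t)\in\cV^n$ for all $t$ and $n$. Put
\[
z=\eps^2\dot y+\eps\cL y+\cG\pi+\sigma y,\qquad
Y=\max\big(\eps^2\|\ddot y\|+\|\nabla\dot y\|+\|\Lambda y\|\big).
\]
Let $(\pi^n,y^n)$ be the values at $t_n$, and define $b^n$ by
$\dt\,b^n=By^{n+1}-F(\pi^n,y^n)$. Then
\[
b^n-z(t_{n+1})=\eps^2\Big(\frac{y^{n+1}-y^n}{\dt}-\dot y(t_{n+1})\Big)
-\eps\cL(y^{n+1}-y^n)-\cG(\pi^{n+1}-\pi^n)+\nu\Lambda y^{n+1}.
\]
Lemma~\ref{le:adv} gives $\|\cG\dot\pi\|\le\|\Lambda y\|$, and hence
\[
\|b^n\|\le\max\|z\|+C\dt\,Y,\qquad
\|\pi^{n+1}-\pi^n-\dt\,\cG^*y^{n+1}\|\le\dt^2Y .
\]
Test \eqref{eq:Gal} with $g'=g^{n+1}-y^{n+1}$. Lemma~\ref{le:step} applies with
the state $(\rho^n-\pi^n,\tilde g^n-y^n)$ and $b=-b^n$. Since $y^n\in\cV^{n+1}$,
we have $\|\tilde g^n-y^n\|\le\|g^n-y^n\|$. By Young's inequality, the error
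$E_n=\|u^n-(\pi^n,y^n)\|_e$ satisfies
\[
E_{n+1}\le\big(E_n^2+\dt\|b^n\|^2/\sigma_0\big)^{1/2}+\dt^2Y .
\]
Induction gives
$E_n\le E_0+(\te/\sigma_0)^{1/2}\max_{k<n}\|b^k\|+\te\dt\,Y$. In case (a) we have
$z=\eps^2\dot y+\eps\cL y$, and in case (b) we have $z=0$.
\end{proof}

\begin{remark}
Part (a) fails for the plain BUG scheme without a condition on the initial
bases. Take $d=r=1$, constant $\sigma$, and $g^0\ne0$ constant in space with
$g^0a_1=0$. The $K$- and $L$-steps reproduce the old bases. Hence
$\rho^n=\rho^0$ for all $n$ and all $\eps$.
\end{remark}

\section{Discretization of arbitrary order}\label{sec:high}
Fix an order $p\ge1$ and put $m=p+1$. We construct a linear step that is a
contraction, approximates a fully implicit method, and increases the rank by a
bounded factor only.

\subsection{Fully discrete scheme}
For a function $\Psi$ of $\Lambda$ with $0\le\Psi\le I$, define
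\[
J_\Psi(\rho,g)=\big(-\cG^*g,\ \eps^{-2}(\cG\rho+\sigma g+\eps\Psi\cL g)\big),
\qquad R_\Psi=(I+\dt J_\Psi)^{-1}.
\]
System \eqref{eq:semi} is $\dot u=-Ju$ with $J=J_I$. Since $\Psi^{1/2}$ commutes
with $\cL$, Lemma~\ref{le:adv} gives
\begin{equation}\label{eq:accr}
(J_\Psi u,u)_e\ge\sigma_0\|g\|^2 .
\end{equation}
Adjoints of operators on pairs $(\rho,g)$ are taken in $(\cdot,\cdot)_e$.

The resolvent $R_0$ needs a single scalar elliptic solve \cite{PL}. With
$B_0=\eps^2I+\dt\sigma$, the pair $(\rho',g')=R_0(\rho,g)$ is given by
\begin{equation}\label{eq:Schur}
(I+\dt^2\cG^*B_0^{-1}\cG)\rho'=\rho+\dt\,\eps^2\cG^*B_0^{-1}g,\qquad
g'=B_0^{-1}(\eps^2g-\dt\,\cG\rho').
\end{equation}
The adjoint $R_0^*$ is obtained by changing the sign of $\cG$. Next, let
\[
\ell=\frac{\dt}{\sqrt{\eps^2+\sigma_0\dt}},\qquad W=4m^2\ell^2\Lambda,\qquad
\Phi=\begin{cases}I-W^m(I+W)^{-m},&\eps>\dt^m,\\0,&\eps\le\dt^m,\end{cases}
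\]
and define
\begin{equation}\label{eq:C}
\begin{gathered}
\cE=\dt(J_\Phi-J_0)R_0,\qquad \cZ=I-(I+\cE)(I+\cE^*),\\
\cC=2R_0(I+\cE^*)\sum_{j=0}^{2m-1}\cZ^j-I+\cZ^{2m}.
\end{gathered}
\end{equation}
Finally, fix a real polynomial $P$, depending only on $p$, such that
\begin{equation}\label{eq:P}
\max_{|\zeta|\le1}|P(\zeta)|\le1,\qquad P(-1)=0,\qquad
\chi(z):=P\Big(\frac{1-z}{1+z}\Big)=e^{-z}+O(z^{p+1}).
\end{equation}
Its existence is shown in Lemma~\ref{le:P}. The scheme is
\begin{equation}\label{eq:high}
u^{n+1}=\mathcal T\,\cU u^n,\qquad \cU=P(\cC),
\end{equation}
where $\mathcal T$ keeps $\rho$ and truncates the singular value decomposition
of $g$. The rank and the step size may change from step to step. The truncation
error $\vartheta_n=\|u^{n+1}-\cU u^n\|_e$ is known from the discarded singular
values.

For the error bound we use the mixed forward differences
$D^\gamma=\prod_\alpha(D_\alpha^+)^{\gamma_\alpha}$ and assume
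\begin{equation}\label{eq:smooth}
\sigma_0>0,\qquad \max_j|(D^\gamma\sigma)_j|\le\sigma_1\quad
\text{for }0\le|\gamma|\le2p+3 .
\end{equation}
For $s\le2p+3$ and $0<\eta\le1$, let
$\ip gy_s=\sum_{|\gamma|\le s}\eta^{2|\gamma|}\ip{D^\gamma g}{D^\gamma y}$. By the
discrete product rule, $D^\gamma(\sigma g)-\sigma D^\gamma g$ contains only
shifted differences of $g$ of order less than $|\gamma|$. Thus
$\ip{\sigma g}g_s\ge(\sigma_0-C\eta)\|g\|_s^2$. We fix $\eta$, depending only on
$p,d,\sigma_0,\sigma_1$, such that
\begin{equation}\label{eq:sigs}
\ip{\sigma g}g_s\ge\tfrac{\sigma_0}2\|g\|_s^2 ,
\end{equation}
and we write $\|u\|_{e,s}^2=\|\rho\|_s^2+\eps^2\|g\|_s^2$. Below, $C$ depends only
on $p,d,\sigma_0,\sigma_1,\te$. It is independent of $\eps$, $\dx$, the angular
discretization, the step sizes and the ranks.

\begin{theorem}[Energy stability and uniform accuracy, arbitrary order]\label{th:high}
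The scheme \eqref{eq:high} has the following properties.
\begin{enumerate}
\item[(a)] For all step sizes, all ranks, all $\eps>0$ and all $\sigma\ge0$, it
satisfies $e^{n+1}\le e^n$ and conserves $\sum_j\rho_j^n$.
\item[(b)] There is a constant $c=c(p,d)$ with the following property. If $g^n$
has rank $r$, then $\cU u^n$ can be computed exactly in factored form, with all
ranks and the number of scalar elliptic solves at most $c(r+1)$.
\item[(c)] Let $\sigma_0>0$, and fix $\dt$, the discretization and $\rho^0$. If
$\eps\to0$ with $\eps\|g^0\|$ bounded, then $\rho^n\to\chi(\dt\cD)^n\rho^0$. This
is an L-stable scheme of order $p$ for the diffusion equation.
\item[(d)] Assume \eqref{eq:smooth} and $\eps\le1$, and let $u(t)$ solve
\eqref{eq:semi} with $u(0)=u^0$. On the time grid $t_n=\te(n/n_t)^{2p+2}$,
\[
\max_{n\le n_t}\|u^n-u(t_n)\|_e\le
C\,n_t^{-p}\big(\|\rho^0\|_{2p+3}+\|g^0\|_{2p+3}\big)+\sum_{n<n_t}\vartheta_n .
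\]
On a uniform time grid, the first term on the right is replaced by
$C\dt^p(\|u^0\|_{e,2p+2}+\|J^{p+1}u^0\|_e)$.
\end{enumerate}
\end{theorem}

The bound for uniform grids is independent of $\eps$ for well-prepared data,
that is, when $\|\partial_t^{p+1}u(0)\|_e$ is bounded. The bound for the graded
grid needs no such assumption.

\subsection{Stability and accuracy}
\begin{lemma}[Stability polynomial]\label{le:P}
For every $p$ there is a real polynomial satisfying \eqref{eq:P}.
\end{lemma}
\begin{proof}
Choose $k$ with $2k\ge p+1$. Let $q_0/q_1$ be the Pad\'e approximant of $e^{-z}$
with $\deg q_0=k-1$ and $\deg q_1=k$. It equals $e^{-z}+O(z^{2k})$ and has no
poles in $\operatorname{Re}z\ge0$ \cite{Ehle}. For real $y$, the polynomial
$|q_1(iy)|^2-|q_0(iy)|^2$ has degree $2k$ and vanishes to order $2k$ at zero. It
is therefore a positive multiple of $y^{2k}$.

The function $G(\zeta)=(q_0/q_1)\big(\frac{1-\zeta}{1+\zeta}\big)$ is holomorphic
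near the closed unit disc, and $G(-1)=0$. For $\zeta=(1-iy)/(1+iy)$ we have
$|1-\zeta|^2=4y^2/(1+y^2)$. Hence, for some $\delta>0$,
\[
1-|G(\zeta)|\ge\delta|1-\zeta|^{2k}\qquad\text{for }|\zeta|=1 .
\]
By Hermite interpolation, $G=H+(1-\zeta)^{2k}(1+\zeta)G_1$, where $H$ is a real
polynomial and $G_1$ is holomorphic near the closed disc. Define $P$ by replacing
$G_1$ with a Taylor polynomial whose error on the disc is at most $\delta/2$.
Then $|P-G|\le\delta|1-\zeta|^{2k}$ on the disc and $P(-1)=0$. The maximum
principle gives \eqref{eq:P}.
\end{proof}

The following lemma is the key to the construction. It says that $\cC$ is an
exact implicit step applied to filtered data, although \eqref{eq:C} never inverts
the advection operator.

\begin{lemma}[Contraction]\label{le:contr}
For all $\dt>0$, $\eps>0$ and $\sigma\ge0$,
\begin{equation}\label{eq:factor}
\cC=(2R_\Phi-I)(I-\cZ^{2m}),\qquad \|\cC\|_e\le1,\qquad \|\cU\|_e\le1 .
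\end{equation}
\end{lemma}
\begin{proof}
Let $u'=(\rho',g')=R_\Psi u$. By \eqref{eq:accr},
\begin{equation}\label{eq:Cayley}
\|2u'-u\|_e^2=\|u\|_e^2-4\dt(J_\Psi u',u')_e\le\|u\|_e^2 .
\end{equation}
Moreover, $\|u'\|_e^2+\sigma_0\dt\|g'\|^2\le(u,u')_e$, which implies
$\dt\|g'\|\le\ell\|u\|_e$.

For $x\ge0$ we have $1-x^m(1+x)^{-m}\le m/(1+x)$ and $\sqrt x/(1+x)\le1/2$.
Therefore $\Phi\Lambda^{1/2}\le1/(4\ell)$, and Lemma~\ref{le:adv} gives
\begin{equation}\label{eq:PhiL}
\|\Phi\cL g\|\le\|g\|/(4\ell).
\end{equation}
Taking $\Psi=0$ above, we find $\|\cE u\|_e=\dt\|\Phi\cL g'\|\le\|u\|_e/4$. So
$\cZ$ is self-adjoint with $\|\cZ\|_e\le9/16$, and $0\le I-\cZ^{2m}\le I$.

By the definition of $\cE$ we have $I+\dt J_\Phi=(I+\cE)(I+\dt J_0)$, that is,
$R_\Phi=R_0(I+\cE)^{-1}$. On the other hand,
\[
I-\cZ^{2m}=(I+\cE)(I+\cE^*)\sum_{j=0}^{2m-1}\cZ^j .
\]
The factors $I+\cE$ cancel in $R_\Phi(I-\cZ^{2m})$, which proves the identity in
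\eqref{eq:factor}. Both factors in that identity are contractions.

Von Neumann's inequality \cite{vN} states that
$\|P(\cC)\|\le\max_{|\zeta|\le1}|P(\zeta)|$ for every polynomial $P$ and every
contraction $\cC$ on a Hilbert space. Applied to the complexification of our
space, it gives $\|\cU\|_e\le1$.
\end{proof}

\begin{lemma}[Local error]\label{le:local}
Under \eqref{eq:smooth},
\[
\|(\cU-e^{-\dt J})u\|_e\le C\dt^{p+1}\big(\|u\|_{e,2p+2}+\|J^{p+1}u\|_e\big).
\]
\end{lemma}
\begin{proof}
All operators other than $\sigma$ commute with $D^\gamma$. By \eqref{eq:sigs},
the operators $J$, $J_0$ and $J_0^*$ therefore satisfy \eqref{eq:accr} in
$(\cdot,\cdot)_{e,s}$, with $\sigma_0/2$ in place of $\sigma_0$. In particular,
$e^{-tJ}$ and $\cC_I=2R_I-I$ are contractions in $\|\cdot\|_{e,s}$.

Let $R\in\{R_I,R_0,R_0^*\}$ and $u'=(\rho',g')=Ru$. Then
$\|u'\|_{e,s}^2+\frac12\sigma_0\dt\|g'\|_s^2\le(u,u')_{e,s}$, and Young's
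inequality gives
\begin{equation}\label{eq:res1}
\dt\|g'\|_s\le\ell\|u\|_{e,s}.
\end{equation}
If $u=(0,y)$, then $(u,u')_{e,s}\le\eps^2\|y\|_s\|g'\|_s$. This first gives
$\|g'\|_s\le2\eps^2\|y\|_s/(\eps^2+\sigma_0\dt)$, and then
\begin{equation}\label{eq:res2}
\|R(0,y)\|_{e,s}\le\sqrt2\,\eps^2\ell\,\|y\|_s/\dt .
\end{equation}

We first estimate the filter. By \eqref{eq:res1} and \eqref{eq:PhiL}, for
$s<2m$,
\[
\|\cE u\|_{e,s}\le\min\big\{\tfrac14\|u\|_{e,s},\ C\ell\|u\|_{e,s+1}\big\}.
\]
Since $\cE^*u=R_0^*(0,\dt\,\eps^{-1}\Phi\cL^*g)$, estimate \eqref{eq:res2} gives
$\|\cE^*u\|_{e,s}\le C\ell\|u\|_{e,s+1}$. From $\cZ=-\cE-\cE^*-\cE\cE^*$ we obtain
$\|\cZ u\|_{e,s}\le C\ell\|u\|_{e,s+1}$. As $\ell^2\le\dt/\sigma_0$, it follows
that
\begin{equation}\label{eq:Zest}
\|\cZ^{2m}u\|_e\le C\dt^m\|u\|_{e,2m}.
\end{equation}

Next, let $(\rho',g')=R_Iu$. The resolvent identity gives
\[
(R_\Phi-R_I)u=R_\Phi\big(0,\dt\,\eps^{-1}(I-\Phi)\cL g'\big).
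\]
If $\eps>\dt^m$, then $0\le I-\Phi\le W^{m-1/2}$. By \eqref{eq:res1}, the energy
norm of the right-hand side is at most
\[
C\dt\,\ell^{2m-1}\|\Lambda^mg'\|\le C\ell^{2m}\|u\|_{e,2m}.
\]
If $\eps\le\dt^m$, then $\Phi=0$. By \eqref{eq:res2} and \eqref{eq:res1}, the norm
is at most $C\eps\ell^2\|u\|_{e,1}/\dt\le C\eps\|u\|_{e,1}$. In both cases it is
at most $C\dt^m\|u\|_{e,2m}$.

By \eqref{eq:factor}, $\cC-\cC_I=2(R_\Phi-R_I)-(2R_\Phi-I)\cZ^{2m}$. Together with
\eqref{eq:Zest} this proves $\|(\cC-\cC_I)u\|_e\le C\dt^m\|u\|_{e,2m}$. We now use
\[
\cC^j-\cC_I^j=\sum_{i=0}^{j-1}\cC^{j-1-i}(\cC-\cC_I)\cC_I^i ,
\]
where $\cC$ is a contraction in $\|\cdot\|_e$ and $\cC_I$ is a contraction in
$\|\cdot\|_{e,2m}$. Since $P(\cC_I)=\chi(\dt J)$, we conclude that
\[
\|(\cU-\chi(\dt J))u\|_e\le C\dt^{p+1}\|u\|_{e,2p+2}.
\]

Finally, $\chi^{(p+1)}$ is a polynomial in $(1+z)^{-1}$, so
$\|\chi^{(p+1)}(tJ)\|_e\le C$ for $t\ge0$. By \eqref{eq:P}, the function
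$t\mapsto(\chi(tJ)-e^{-tJ})u$ vanishes at $t=0$ together with its first $p$
derivatives. Its derivative of order $p+1$ is bounded by $C\|J^{p+1}u\|_e$.
Taylor's theorem completes the proof.
\end{proof}

\begin{lemma}[Initial layer]\label{le:layer}
Assume \eqref{eq:smooth} and $\eps\le1$, and let
$U=\|\rho^0\|_{2p+3}+\|g^0\|_{2p+3}$. The solution of \eqref{eq:semi} satisfies
\[
\|J^ku(t)\|_e\le C\,t^{1/2-k}\,U\qquad\text{for }1\le k\le p+1,\quad 0<t\le\te .
\]
\end{lemma}
\begin{proof}
Let $(\rho_k,g_k)=\partial_t^ku$, $s_k=2(p+1-k)$ and
$\lambda(t)=\exp(-\sigma_0t/(4\eps^2))$. We show by induction on
$k=0,\dots,p+1$ that
\begin{equation}\label{eq:ind}
\|\rho_k\|_{s_k+1}\le C(1+\eps^{2-2k}\lambda)U,\qquad
\|g_k\|_{s_k}\le C(1+\eps^{-2k}\lambda)U .
\end{equation}
The first bound holds for $k=0$, because $e^{-tJ}$ is a contraction in
$\|\cdot\|_{e,2p+3}$. Suppose that it holds for some $k$. Differentiating
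\eqref{eq:semi} $k$ times and using \eqref{eq:sigs}, we obtain
\[
\eps^2\frac{d}{dt}\|g_k\|_{s_k}+\frac{\sigma_0}2\|g_k\|_{s_k}
\le C\|\rho_k\|_{s_k+1}.
\]
Each application of $J$ costs at most one difference and a factor $C\eps^{-2}$,
so $\|g_k(0)\|_{s_k}\le C\eps^{-2k}U$. Integration gives the second bound for
$k$. The first bound for $k+1$ then follows from $\rho_{k+1}=\cG^*g_k$.

By \eqref{eq:ind}, $\|J^ku\|_e\le C(1+\eps^{1-2k}\lambda)U$. It remains to note
that $\eps^{1-2k}\lambda(t)\le Ct^{1/2-k}$ for $k\ge1$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{th:high})]
(a) The operator $\cU$ is a contraction by Lemma~\ref{le:contr}, and
$\mathcal T$ does not increase the energy. The constant state $(\mathbf 1,0)$ is
fixed by $R_0$ and $R_\Phi^*$, and annihilated by $\cE$ and $\cE^*$. By
\eqref{eq:factor} it is fixed by $\cC^*$, and hence by $\cU^*$, because $P(1)=1$.
This is conservation of $\sum_j\rho_j^n$.

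(b) By \eqref{eq:C}, $\cU$ is a polynomial in $R_0,R_0^*,\Phi,\cL,\cL^*$ whose
number of terms and degree depend only on $p$. By \eqref{eq:Schur}, $R_0$ and
$R_0^*$ each need one scalar solve and raise the rank by at most $d$. The
operators $\cL$ and $\cL^*$ multiply the rank by at most $2d$. The operator
$\Phi$ does not raise the rank, and it needs $m$ solves with $I+W$ for each
column of the spatial factor.

(c) For small $\eps$ we have $\Phi=0$, so $\cC=2R_0-I$. In the variables
$(\rho,\eps g)$, formula \eqref{eq:Schur} shows that
$R_0\to\operatorname{diag}((I+\dt\cD)^{-1},0)$. Since $P(-1)=0$, it follows that
$\cU\to\operatorname{diag}(\chi(\dt\cD),0)$. The truncation does not change
$\rho$, and the claim follows by induction on $n$.

(d) Let $\cU_n$ be the operator for the step $\dt_n=t_{n+1}-t_n$, and put
$\delta_n=\|(\cU_n-e^{-\dt_nJ})u(t_n)\|_e$. Since $\cU_n$ is a linear contraction,
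\[
\|u^{n+1}-u(t_{n+1})\|_e\le\|u^n-u(t_n)\|_e+\delta_n+\vartheta_n .
\]
The quantities $\|u(t)\|_{e,2p+2}$ and $\|J^{p+1}u(t)\|_e$ are nonincreasing in
$t$, so Lemma~\ref{le:local} gives the claim for uniform grids.

On the graded grid, $\dt_n\le C/n_t$, and $\dt_n\le Ct_n/n$ for $n\ge1$.
Lemmas~\ref{le:local} and~\ref{le:layer} yield
\[
\delta_n\le C\big(n_t^{-p-1}+n^{-p-1}t_n^{1/2}\big)U\le Cn_t^{-p-1}U,\qquad n\ge1 .
\]
For the first step, the same lemmas give
\[
\delta_0\le2\|u^0-u(t_1)\|_e+\|(\cU_0-e^{-t_1J})u(t_1)\|_e
\le Ct_1^{1/2}U\le Cn_t^{-p-1}U .
\]
Summation over $n$ finishes the proof.
\end{proof}

\begin{remark}[Intermediate truncation]
The constant $c(p,d)$ is large, and we have not optimized it. One can keep the
working rank small by also truncating the outputs of $\cE$, $\cE^*$, $R_0$ and of
the sums in $P(\cC)$. These three operators have norm at most one, so the result
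differs from $\cU u^n$ by at most $C$ times the sum of the truncation errors.
Now project it onto the convex set of states that have the same
$\sum_j\rho_j$ as $u^n$ and energy at most $e^n$. This rescales the deviation
from the constant state, so it does not raise the rank. It does not increase the
distance to $\cU u^n$, which belongs to the set. Parts (a) and (d) thus remain
valid, with $\vartheta_n$ bounded by $C$ times the truncation errors of step $n$.
\end{remark}

\section{Conclusion}
The CFL condition in the energy stability theorem of \cite{EHK} can be removed
in every regime, for every nonnegative cross section and at every temporal
order, while the only large linear systems are scalar elliptic problems. At
first order it suffices to add one viscosity term to the BUG scheme. At higher
order, a filter turns an implicit transport step into an operation of bounded
rank, and the resulting error bounds are uniform in the Knudsen number.

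The analysis concerns periodic grids, and the errors are measured against the
semi-discrete equations. The high-order error bound requires a smooth positive
cross section. It contains the computed truncation errors, and we give no a
priori bound on the rank needed to make them small. The practical efficiency of
the high-order schemes has not been tested.

\end{document}
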